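\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\height}{ht}
\newcommand{\hdim}{\text{-}\mathrm{dim}\,}
\newcommand{\MCM}{\mathrm{MCM}}
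\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}

\title{Classifying resolving subcategories by the vanishing of Tor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sanders' classification, by grade consistent functions, of the resolving subcategories attached to a semidualizing module $C$. A resolving subcategory is determined by the modules $N$, possibly infinitely generated, that are Tor-independent of it. In Sanders' setting, Tor-independence is decided by the depths of the localizations of $C\otimes N$. The classification follows from these two facts, with the Dao--Takahashi theorem as a special case.
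\end{abstract}

\maketitle

\section{Introduction}

Many families of subcategories attached to a commutative Noetherian ring $R$ can be read off from $\Spec R$. For the resolving subcategories of Auslander and Bridger \cite{ABr}, the relevant data are integer valued functions. Dao and Takahashi \cite{DT} used such functions to classify the resolving subcategories whose objects have finite projective dimension. Independently, Angeleri H\"ugel, Posp\'{\i}\v{s}il, \v{S}\v{t}ov\'{\i}\v{c}ek and Trlifaj \cite{APST} obtained the case of bounded projective dimension from their classification of tilting classes. Sanders \cite{San} then replaced the projective modules by any thick subcategory of totally $C$-reflexive modules containing a semidualizing module $C$. Later work of Takahashi treats dominant resolving subcategories beyond the Cohen--Macaulay case \cite{Tak21} and moves the problem to the derived category \cite{Tak25}. The purpose of this paper is a short proof of Sanders' theorem.

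We use the notation of \cite{San}. Write $\md(R)$ for the finitely generated modules and $\PP$ for the projective ones among them. Let $\Gamma$ be the set of \emph{grade consistent} functions, that is, order preserving maps $f:\Spec R\to\NN$ with $f(\p)\le\grade\p$ for all $\p$. For a resolving subcategory $\M$, let $\M\hdim X$ be the least $n\ge 0$ for which there is an exact sequence $0\to M_n\to\cdots\to M_0\to X\to0$ with all $M_i\in\M$. Let $\Delta(\M)$ consist of the modules for which this number is finite, and let $\R(\M)$ be the collection of resolving subcategories $\X$ with $\M\subseteq\X\subseteq\Delta(\M)$. The direct summands of the modules $M_\p$, with $M\in\M$, form a subcategory $\add\M_\p$ of $\md(R_\p)$. Put $d^\M_\p(X)=\add\M_\p\hdim X_\p$ and
\[
\Phi_\M(\X)(\p)=\sup_{X\in\X}d^\M_\p(X),\qquad
\Lambda_\M(f)=\{X\in\md(R)\mid d^\M_\p(X)\le f(\p)\text{ for all }\p\}.
\]
For resolving subcategories $\M\subseteq\N$, put
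\[
\eta_\M^\N(\X)=\res(\X\cup\N),\qquad \rho_\M^\N(\X)=\X\cap\Delta(\M),
\]
where $\res$ denotes resolving closure. Finally, let $\T(C)$ be the collection of resolving subcategories $\M$ which contain $C$ and in which every $M\in\M$ fits into an exact sequence $0\to M\to C^r\to M'\to0$ with $M'\in\M$.

\begin{maintheorem}
Let $R$ be a commutative Noetherian ring and $C$ a semidualizing module.
\begin{enumerate}
\item For each $\M\in\T(C)$, the maps $\Phi_\M:\R(\M)\to\Gamma$ and $\Lambda_\M:\Gamma\to\R(\M)$ are mutually inverse bijections.
\item The map $(\M,f)\mapsto\Lambda_\M(f)$ is a bijection $\T(C)\times\Gamma\to\bigcup_{\M\in\T(C)}\R(\M)$.
\item If $\M\subseteq\N$ are in $\T(C)$, then $\eta_\M^\N:\R(\M)\to\R(\N)$ is a bijection with inverse $\rho_\M^\N$, and $\Phi_\N\eta_\M^\N=\Phi_\M$.
\end{enumerate}
\end{maintheorem}

By Lemma \ref{examples}, $\T(C)$ contains every thick subcategory of totally $C$-reflexive modules containing $C$, and more generally Sanders' collection $\mathfrak S(C)$. So the Main Theorem includes \cite[Theorem B]{San} and its fuller form \cite[Theorem 8.5]{San}. Taking $C=R$ and $\M=\PP$ gives \cite[Theorem 1.2]{DT}.

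Sanders follows the method of \cite{DT}. He develops a relative Auslander transpose, classifies the subcategories that are trivial on the punctured spectrum, and inducts on the dimension of the nontrivial locus. He then constructs a base category closed under $C$-duality and transfers the result from it. None of these steps is needed here. If a module $Y$ lies outside $\X\in\R(\M)$, some module $N$ is Tor-independent of $\X$ but not of $Y$. At an associated prime $\p$ of a top nonzero Tor of $Y$ and $N$, one depth computation gives
\[
\Phi_\M(\X)(\p)\le\depth(C\otimes N)_\p<d_\p^\M(Y).
\]
Hence $\Phi_\M(\X)$ determines $\X$. The price is that we do not describe explicitly how to build one module from another.

The ingredients are classical, and we include their proofs. They are detection by Tor (Angeleri H\"ugel and Trlifaj \cite{AT}), the hulls of Auslander and Buchweitz \cite{AB}, which Sanders also uses, and the Auslander--Buchsbaum formula for complexes (Foxby \cite{Fox}, Iyengar \cite{Iye}). Localizing at an associated prime of the top Tor goes back to Auslander \cite{Aus}. The closest earlier arguments are in \cite{APST} and in the work of Herbera, Hrbek and Le Gros \cite{HHL}, which describe Tor-orthogonal classes of modules of finite projective or flat dimension by conditions on depth. For $\M=\PP$ our proof is a pared down form of that approach. What we add is that, if depth is measured on $C\otimes N$ rather than on $N$, the approach applies directly to every $\M\in\T(C)$, although the modules involved may have infinite projective dimension.

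Sections \ref{sec:res} and \ref{sec:sd} contain the preliminaries, Section \ref{sec:tor} the depth computation, and Section \ref{sec:main} the proof of the Main Theorem. The last two sections play no role in that proof. They recover Theorems A and C of \cite{San} and the case of a dualizing module.

\section{Preliminaries: Resolving Subcategories}\label{sec:res}

Subcategories are full subcategories of $\md(R)$ closed under isomorphism. A subcategory is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions and kernels of surjections. Given the other conditions, the last is equivalent to closure under syzygies. A resolving subcategory $\M\subseteq\N$ is \emph{thick in} $\N$ if it contains each module of $\N$ that is the cokernel of an injection between modules of $\M$. A subcategory $\W\subseteq\M$ \emph{cogenerates} $\M$ if each $M\in\M$ embeds in a module of $\W$ with cokernel in $\M$.

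We write $\X^\top$ for the class of all $R$-modules $N$, \emph{finitely generated or not}, such that $\Tor_{>0}(X,N)=0$ for every $X\in\X$. The first lemma is a consequence of \cite[Theorem 2.3]{AT}. We prove it directly by the small object argument, as in \cite{ET}.

\begin{lemma}\label{detect}
Let $\X$ be resolving and $Y\in\md(R)$. If $\Tor_1(Y,N)=0$ for every $N\in\X^\top$, then $Y\in\X$.
\end{lemma}

\begin{proof}
Call an $R$-module \emph{good} if each of its finitely generated submodules is contained in a submodule belonging to $\X$. Direct sums of modules in $\X$ are good, as are ascending unions of good modules. Extensions of good modules are also good. Indeed, let $U$ and $V/U$ be good and let $V_0\subseteq V$ be finitely generated. Enlarge $V_0$ so that its image $X$ in $V/U$ lies in $\X$, and choose $U_0\in\X$ with $V_0\cap U\subseteq U_0\subseteq U$. Then $V_0+U_0$ is an extension of $X$ by $U_0$, so it lies in $\X$.

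Take an exact sequence $0\to K_0\to F\xrightarrow{\pi}Y\to0$ with $F$ free of finite rank. Given $K_i$, choose a set of extensions $0\to K_i\to E_j\to X_j\to0$ representing all extensions of modules in $\X$ by $K_i$. Let $K_{i+1}$ be the pushout of $\bigoplus_jK_i\to\bigoplus_jE_j$ along the sum map $\bigoplus_jK_i\to K_i$. Then $K_i\subseteq K_{i+1}$ with quotient $\bigoplus_jX_j$. This inclusion factors through each $E_j$, so it induces zero on $\Ext^1(X,-)$ for all $X\in\X$. Set $L=\bigcup_iK_i$. Then $L/K_0$ is good, and $\Ext^1(X,L)=\varinjlim\Ext^1(X,K_i)=0$ for $X\in\X$. As $\X$ is closed under syzygies, $\Ext^{>0}(X,L)=0$ for $X\in\X$.

Let $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. For $Z\in\md(R)$ we have $\Tor_i(Z,L^+)\cong\Ext^i(Z,L)^+$. Thus $L^+\in\X^\top$, and the hypothesis gives $\Ext^1(Y,L)=0$. So the inclusion $K_0\to L$ extends to a map $\varphi:F\to L$. Since $L/K_0$ is good, $\varphi(F)$ lies in a submodule $L'\supseteq K_0$ with $L'/K_0\in\X$. The sequence
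\[
0\to F\xrightarrow{(\varphi,\pi)}L'\oplus Y\to L'/K_0\to0,
\]
whose last map sends $(l,\pi(x))$ to the class of $l-\varphi(x)$, is exact. Hence $L'\oplus Y\in\X$, and so $Y\in\X$.
\end{proof}

The standard facts on resolving dimension follow at once.

\begin{corollary}\label{dim}
For $\M$ resolving, $X\in\md(R)$ and $n\ge0$, the following are equivalent.
\begin{enumerate}
\item $\M\hdim X\le n$.
\item $\Tor_{>n}(X,N)=0$ for all $N\in\M^\top$.
\item The syzygy $\Omega^nX$ lies in $\M$.
\end{enumerate}
The modules with these properties form a resolving subcategory, and so does $\Delta(\M)$.
\end{corollary}

\begin{proof}
Dimension shifting gives (1)$\Rightarrow$(2), Lemma \ref{detect} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is clear. The last assertion follows from (2) and the long exact sequence of Tor.
\end{proof}

The next lemma is \cite[Lemma 3.2(1)]{DT}.

\begin{lemma}\label{loc}
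If $\M$ is resolving, then $\add\M_\p$ is resolving in $\md(R_\p)$.
\end{lemma}

\begin{proof}
Only closure under extensions is not immediate. After adding direct summands to the end terms, it suffices to consider an extension of $M'_\p$ by $M_\p$ with $M,M'\in\M$. Its class in $\Ext^1_R(M',M)_\p$ is a unit multiple of the class of a localized extension of $M'$ by $M$, so the two have isomorphic middle terms.
\end{proof}

By Corollary \ref{dim} and Lemma \ref{loc}, $\Lambda_\M(f)$ is a resolving subcategory containing $\M$ for every $f:\Spec R\to\NN$. We also need the hulls of \cite[Theorem 1.1]{AB}.

\begin{lemma}\label{hull}
Let $\M$ be resolving and cogenerated by $\W$. If $\M\hdim X\le n$, there are exact sequences
\[
0\to X\to A\to M\to0\qquad\text{and}\qquad 0\to W_n\to\cdots\to W_0\to A\to0
\]
with $M\in\M$ and all $W_i\in\W$.
\end{lemma}

\begin{proof}
For $n=0$ this is the hypothesis. For $n>0$, take $0\to X'\to M_0\to X\to0$ with $M_0\in\M$ and $\M\hdim X'\le n-1$, and let $0\to X'\to A'\to M'\to0$ be given by induction. The pushout $U$ of $M_0\leftarrow X'\to A'$ contains $M_0$ and $A'$, with $U/M_0\cong M'$ and $U/A'\cong X$. So $U\in\M$. Embed $U$ in some $W_0\in\W$ with $W_0/U\in\M$, and take $A=W_0/A'$ and $M=W_0/U$.
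\end{proof}

\section{Preliminaries: Semidualizing Modules and Depth}\label{sec:sd}

Fix a \emph{semidualizing} module $C$. This means that $C\in\md(R)$, the natural map $R\to\Hom(C,C)$ is bijective, and $\Ext^{>0}(C,C)=0$. Each $C_\p$ is then semidualizing over $R_\p$. Put $X^\dagger=\Hom(X,C)$. The category $\G_C$ of \emph{totally $C$-reflexive} modules consists of those $X\in\md(R)$ for which $X\to X^{\dagger\dagger}$ is bijective and $\Ext^{>0}(X\oplus X^\dagger,C)=0$.

\begin{lemma}\label{examples}
\begin{enumerate}
\item Every thick subcategory of $\G_C$ containing $C$ is in $\T(C)$.
\item A resolving subcategory cogenerated by some $\A\in\T(C)$ is in $\T(C)$.
\item If $\M\in\T(C)$, then $\add\M_\p\in\T(C_\p)$ for all $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ lie in the subcategory, and take $0\to K\to R^r\to M^\dagger\to0$. Then $\Ext^{>0}(K,C)=0$, and dualizing gives an exact sequence $0\to M\to C^r\to K^\dagger\to0$. Dualizing again and comparing with the first sequence shows that $K\to K^{\dagger\dagger}$ is bijective and $\Ext^{>0}(K^\dagger,C)=0$. So $K^\dagger\in\G_C$, and thickness puts $K^\dagger$ in the subcategory.

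(2) Call the subcategory $\M$. For $M\in\M$ choose $M\subseteq A\subseteq C^r$ with $A\in\A$, $A/M\in\M$ and $C^r/A\in\A\subseteq\M$. Then $C^r/M\in\M$.

(3) Let $B\oplus B'=M_\p$, where $M\subseteq C^r$ and $M,C^r/M\in\M$. Then $C_\p^r/B$ is an extension of $(C^r/M)_\p$ by $B'$. Now use Lemma \ref{loc}.
\end{proof}

The members of Sanders' collection $\mathfrak S(C)$ are, by definition, resolving and cogenerated by the smallest thick subcategory of $\G_C$ containing $C$. So (1) and (2) give $\mathfrak S(C)\subseteq\T(C)$.

Now let $(R,\m,k)$ be local. For a bounded complex $L$ of arbitrary $R$-modules, put
\[
\depth L=\inf\{i\mid H^i\RHom(k,L)\ne0\}.
\]
This is invariant under quasi-isomorphism. For a module it is the usual depth, with the value $\infty$ allowed. The following facts are well known; see \cite{Fox,Iye} for the first two.

\begin{lemma}\label{depth}
\begin{enumerate}
\item If $H_i(L)=0$ for $i>s$, then $\depth L\ge-s$, with equality if and only if $\m\in\Ass H_s(L)$.
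\item Let $P=(0\to P_n\to\cdots\to P_0\to0)$ be a complex of free modules of finite rank with $H_n(P\otimes k)\neq0$. Then $\depth(P\otimes W)=\depth W-n$ for every $R$-module $W$.
\item $\depth C=\depth R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cohomology of $\RHom(k,L)$ vanishes below degree $-s$, and in degree $-s$ it is $\Hom(k,H_s(L))$.

(2) If $I$ is an injective resolution of $W$, then $P\otimes I$ is one of $P\otimes W$, and $\Hom(k,P\otimes I)\cong(P\otimes k)\otimes_k\Hom(k,I)$. By the K\"unneth formula over $k$, the cohomology of this complex in degree $j$ is $\bigoplus_{i=0}^nH_i(P\otimes k)\otimes_k\Ext^{i+j}(k,W)$. It is first nonzero for $j=\depth W-n$.

(3) Let $t=\depth C$. The complex $\RHom(k,R)\simeq\RHom(C,\RHom(k,C))$ has no cohomology below degree $t$, and in degree $t$ it has $\Hom(C,\Ext^t(k,C))\ne0$.
\end{proof}

\section{Resolving Dimension and Vanishing of Tor}\label{sec:tor}

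The following computation is the heart of the proof.

\begin{prop}\label{key}
Let $(R,\m,k)$ be local, $\M\in\T(C)$ and $N\in\M^\top$. Let $X\in\Delta(\M)$ and $n=\M\hdim X$.
\begin{enumerate}
\item $n=\max\{0,\depth R-\depth X\}$.
\item If $\Tor_{>0}(X,N)=0$, then $\depth(C\otimes N)\ge n$.
\item If $s>0$, $\Tor_{>s}(X,N)=0$ and $\m\in\Ass\Tor_s(X,N)$, then $\depth(C\otimes N)=n-s$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $t=\depth R=\depth C$, and let $M\in\M$ have the least possible depth $\delta$. The depth lemma applied to $0\to M\to C^r\to M'\to0$ gives $\delta\ge\min\{t,\delta+1\}$. So every module in $\M$ has depth at least $t$. This settles the case $n=0$, where (2) is trivial and (3) is vacuous.

Let $n>0$. Lemma \ref{hull}, with $\W=\{C^r\mid r\ge0\}$, gives
\[
0\to X\to A\to M\to0
\]
with $M\in\M$, and a resolution of $A$ of length $n$ by modules $C^r$. Since $\Hom(C,C)=R$, the differentials are matrices over $R$. So the resolution is $P\otimes C$ for a complex $P=(0\to P_n\to\cdots\to P_0\to0)$ of free modules of finite rank. If $H_n(P\otimes k)=0$, then $P_n\to P_{n-1}$ is a split injection. Then $A$ has $\M$-dimension less than $n$, and so does $X$ by Corollary \ref{dim}, which is false. Thus Lemma \ref{depth}(2) applies to $P$.

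Taking $W=C$ there gives $\depth A=t-n<\depth M$. The depth lemma now yields $\depth X=t-n$, which is (1).

Next take $W=C\otimes N$. Since $M$ and $C$ are Tor-independent of $N$, we obtain
\[
\Tor_i(X,N)\cong\Tor_i(A,N)\cong H_i(P\otimes W)\quad(i>0),\qquad \depth(P\otimes W)=\depth W-n.
\]
By Lemma \ref{depth}(1), $\depth(P\otimes W)$ is at least $0$ in case (2) and equals $-s$ in case (3).
\end{proof}

\section{Resolving Subcategories Cogenerated by a Semidualizing Module}\label{sec:main}

Let $R$ again be any commutative Noetherian ring, and fix $\M\in\T(C)$. We write $d_\p$ for $d^\M_\p$. By Lemma \ref{examples}(3), Proposition \ref{key} applies to $\add\M_\p$ for each prime $\p$. In particular,
\begin{equation}\label{AB}
d_\p(X)=\max\{0,\depth R_\p-\depth X_\p\}\qquad\text{whenever }d_\p(X)<\infty.
\end{equation}
This covers all $X\in\Delta(\M)$, because resolutions localize.

\begin{prop}\label{determine}
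If $\X\in\R(\M)$, then $f=\Phi_\M(\X)$ is grade consistent and $\X=\Lambda_\M(f)$.
\end{prop}

\begin{proof}
For $X\in\X$ and $\p\subseteq\q$ we have $d_\p(X)\le d_\q(X)\le\depth R_\q$. So $f$ is order preserving, and $f(\p)\le\min_{\q\supseteq\p}\depth R_\q=\grade\p$ by \cite[Proposition 1.2.10]{BH}. Clearly $\X\subseteq\Lambda_\M(f)$.

Suppose $Y\in\Lambda_\M(f)$ is not in $\X$. By Lemma \ref{detect}, there are $N\in\X^\top$ and a prime $\q$ with $\Tor_1(Y,N)_\q\ne0$. Since $\M\subseteq\X$, we have $N_\p\in(\add\M_\p)^\top$ for every prime $\p$. In particular $\Tor_i(Y,N)_\q=0$ for $i>f(\q)$, so there is a largest $s\ge1$ with $\Tor_s(Y,N)_\q\ne0$. Let $\p R_\q$ be an associated prime of this module, and choose $X\in\X$ with $d_\p(X)=f(\p)$. Over $R_\p$, apply Proposition \ref{key}(2) to $X_\p$ and Proposition \ref{key}(3) to $Y_\p$. This gives the contradiction
\[
f(\p)=d_\p(X)\le\depth(C\otimes N)_\p=d_\p(Y)-s<f(\p).\qedhere
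\]
\end{proof}

To realize every $f\in\Gamma$ we use the modules that serve this purpose in \cite{DT} and \cite{APST}.

\begin{lemma}\label{realize}
For $f\in\Gamma$ and $\p\in\Spec R$, there is $Z\in\Lambda_\M(f)\cap\Delta(\M)$ with $d_\p(Z)=f(\p)$.
\end{lemma}

\begin{proof}
Let $n=f(\p)$. If $n=0$, take $Z=R$. Otherwise let $F$ be a resolution of $R/\p$ by free modules of finite rank, let $(-)^*=\Hom(-,R)$, and put $Z=\coker(F_{n-1}^*\to F_n^*)$. Since $n\le\grade\p$, the sequence
\[
0\to F_0^*\to\cdots\to F_n^*\to Z\to0
\]
is exact. Thus $Z\in\Delta(\M)$, and $d_\q(Z)\le n\le f(\q)$ for $\q\supseteq\p$. For any other prime $\q$ the complex $F_\q$ is split exact, so $Z_\q$ is free. Hence $Z\in\Lambda_\M(f)$. Finally $\Ext^n(Z,R)\cong R/\p$, so $\pd Z_\p=n$. The Auslander--Buchsbaum formula and \eqref{AB} give $d_\p(Z)=n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) By Proposition \ref{determine}, $\Phi_\M$ maps $\R(\M)$ to $\Gamma$ and $\Lambda_\M\Phi_\M$ is the identity. Given $f\in\Gamma$, the subcategory $\X=\Lambda_\M(f)\cap\Delta(\M)$ is in $\R(\M)$, and $\Phi_\M(\X)=f$ by Lemma \ref{realize}. Proposition \ref{determine} then gives $\X=\Lambda_\M(f)$. So $\Lambda_\M(f)\in\R(\M)$ and $\Phi_\M\Lambda_\M(f)=f$.

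(2) The map is surjective by (1). Also $\M=\Lambda_\M(0)$ by (1), so \eqref{AB} shows that for each $\X\in\R(\M)$,
\begin{equation}\label{base}
\M=\{X\in\X\mid\depth X_\p\ge\depth R_\p\text{ for all }\p\}.
\end{equation}
Thus $\X=\Lambda_\M(f)$ determines $\M$, and then also $f=\Phi_\M(\X)$.

(3) Let $f\in\Gamma$ and $\X=\Lambda_\M(f)$. By \eqref{AB}, $d_\p^\M$ and $d_\p^\N$ agree on $\Delta(\M)$. Hence $\rho_\M^\N\Lambda_\N(f)=\X$ and $\Phi_\N(\X)=f$. From $\X\subseteq\eta_\M^\N(\X)\subseteq\Lambda_\N(f)$ we get $\eta_\M^\N(\X)\in\R(\N)$ and $\Phi_\N\eta_\M^\N(\X)=f$. So, under the bijections of (1), both $\rho_\M^\N$ and $\eta_\M^\N$ become the identity of $\Gamma$.
\end{proof}

\section{Changing the Base Subcategory}\label{sec:transfer}

Sanders reaches his classification through a transfer principle \cite[Theorem A]{San} which does not involve $C$. We did not need it, but we record it for completeness. The argument is essentially his.

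\begin{theorem}
Let $\A\subseteq\M$ be resolving. Assume that $\A$ cogenerates $\M$ and that $\add\A_\p$ is thick in $\add\M_\p$ for all $\p$. Suppose $\Phi_\A$ and $\Lambda_\A$ are inverse bijections between $\R(\A)$ and a set $\Psi$ of functions $\Spec R\to\NN$. Then $\Phi_\M$ and $\Lambda_\M$ are inverse bijections between $\R(\M)$ and $\Psi$. Moreover $\eta=\eta_\A^\M$ and $\rho=\rho_\A^\M$ are mutually inverse, and $\Phi_\M\eta=\Phi_\A$.
\end{theorem}

\begin{proof}
Let $f\in\Psi$. We first check that each $X\in\Lambda_\M(f)$ lies in $\Delta(\M)$, so that $\Lambda_\M(f)\in\R(\M)$. Let $I_n$ be the ideal of elements killing $\Tor_{>n}(X,N)$ for all $N\in\M^\top$. For a prime $\p$ and $n=f(\p)$, the module $(\Omega^nX)_\p$ is a summand of $M_\p$ for some $M\in\M$. So multiplication by some $a\notin\p$ on $\Omega^nX$ factors through $M$, and $a\in I_n$. Hence the ascending chain $(I_n)$ reaches $R$, and Corollary \ref{dim} applies.

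Next, $d_\p^\A=d_\p^\M$ on $\Delta(\A)$. Indeed, if $X\in\Delta(\A)$ and $\Omega^nX_\p\in\add\M_\p$, then descending induction from a high syzygy, using thickness, gives $\Omega^nX_\p\in\add\A_\p$. It follows that $\rho\Lambda_\M=\Lambda_\A$ on $\Psi$.

By Lemma \ref{hull}, each $X\in\Delta(\M)$ fits into $0\to X\to A\to M\to0$ with $A\in\Delta(\A)$ and $M\in\M$. A member of $\R(\M)$ contains $X$ exactly when it contains $A$, so $\rho$ is injective. As $\Lambda_\A$ is bijective, so are $\rho$ and $\Lambda_\M$. Finally, apply $\rho$ and $\Phi_\M$ to the inclusions $\Lambda_\A(f)\subseteq\eta\Lambda_\A(f)\subseteq\Lambda_\M(f)$. We get $\rho\eta\Lambda_\A(f)=\Lambda_\A(f)$ and $\Phi_\M\eta\Lambda_\A(f)=\Phi_\M\Lambda_\M(f)=f$.
\end{proof}

\section{Cohen--Macaulay and Gorenstein Rings}\label{sec:cm}

Suppose $R$ is Cohen--Macaulay with a dualizing module $D$, that is, a semidualizing module of finite injective dimension. Then $\dim R<\infty$. The category $\MCM$ of modules $X$ with $\depth X_\p\ge\height\p$ for all $\p$ equals $\G_D$ by \cite[Theorem 3.3.10]{BH}, and it contains all syzygies of order $\dim R$. So $\MCM\in\T(D)$ and $\Delta(\MCM)=\md(R)$. The Main Theorem and \eqref{AB} give the following.

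\begin{corollary}
Sending $f$ to $\{X\in\md(R)\mid\depth X_\p\ge\height\p-f(\p)\text{ for all }\p\}$ is a bijection from $\Gamma$ to the resolving subcategories containing $\MCM$.
\end{corollary}

By \cite[Theorem 1.4]{DT}, the same formula lists the dominant resolving subcategories of a Cohen--Macaulay ring. So the two families coincide, as observed in \cite{San}. Our last statement is \cite[Theorem C]{San}.

\begin{corollary}
Let $R$ be Gorenstein of finite Krull dimension. Then $(\M,f)\mapsto\Lambda_\M(f)$ is a bijection
\[
\{\text{thick subcategories of }\MCM\}\times\Gamma\longrightarrow\{\X\text{ resolving}\mid\X\cap\MCM\text{ is thick in }\MCM\},
\]
and $\Lambda_\M(f)=\res(\M\cup\Lambda_\PP(f))$.
\end{corollary}

\begin{proof}
Take $C=D=R$. If $\M$ is thick in $\MCM$ and $\X\in\R(\M)$, then $\X\cap\MCM=\M$ by \eqref{base}. Conversely, if $\X$ is resolving, then $\Omega^{\dim R}X\in\X\cap\MCM$ for all $X\in\X$, so $\X\in\R(\X\cap\MCM)$. Parts (1) and (2) of the Main Theorem now give the bijection, and part (3) for $\PP\subseteq\M$ gives the formula.
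\end{proof}

\begin{thebibliography}{99}

\bibitem{APST} L. Angeleri H\"ugel, D. Posp\'{\i}\v{s}il, J. \v{S}\v{t}ov\'{\i}\v{c}ek and J. Trlifaj, \emph{Tilting, cotilting, and spectra of commutative Noetherian rings}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3487--3517; arXiv:1203.0907.

\bibitem{AT} L. Angeleri H\"ugel and J. Trlifaj, \emph{Direct limits of modules of finite projective dimension}, in: Rings, Modules, Algebras, and Abelian Groups, Lecture Notes in Pure and Appl. Math. 236, Dekker, 2004, 27--44.

\bibitem{Aus} M. Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem{ABr} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{AB} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

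\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{DT} H. Dao and R. Takahashi, \emph{Classification of resolving subcategories and grade consistent functions}, Int. Math. Res. Not. (2015), no.~1, 119--149; arXiv:1202.5605.

\bibitem{ET} P. C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{Fox} H.-B. Foxby, \emph{Bounded complexes of flat modules}, J. Pure Appl. Algebra \textbf{15} (1979), 149--172.

\bibitem{HHL} D. Herbera, M. Hrbek and G. Le Gros, \emph{Cotorsion pairs and Tor-pairs over commutative noetherian rings}, arXiv:2411.04514.

\bibitem{Iye} S. Iyengar, \emph{Depth for complexes, and intersection theorems}, Math. Z. \textbf{230} (1999), 545--567.

\bibitem{San} W. Sanders, \emph{Classifying resolving subcategories}, Pacific J. Math. \textbf{286} (2017), 401--438. Theorem numbers refer to arXiv:1409.1469.

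\bibitem{Tak21} R. Takahashi, \emph{Classification of dominant resolving subcategories by moderate functions}, Illinois J. Math. \textbf{65} (2021), no.~3.

\bibitem{Tak25} R. Takahashi, \emph{Classifying preaisles of derived categories of complete intersections}, Pacific J. Math. \textbf{339} (2025), no.~2; arXiv:2309.06074.

\end{thebibliography}

\end{document}
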